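\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\eps\varepsilon
\let\ge\geqslant
\let\le\leqslant
\let\kk\Bbbk
\let\tens\otimes
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\su}{{\mathsf{su}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ainf}{$A_\infty$\nobreakdash-\hspace{0pt}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ob{Ob}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\pr{pr}

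\begin{document}

\title{Unital curved $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivalence of the three weak notions of unitality to
arbitrary curved \ainf categories over a commutative ring, and show that
the units are unique up to contractible choice. We determine exactly when
a $\ZZ$-graded curved \ainf category is isomorphic to a strictly unital
one. For projective modules of morphisms, unitality can be tested modulo
the curvature.
\end{abstract}

\maketitle

\section{Introduction}

The \ainf categories of Floer theory and of deformation theory seldom come
with strict identity morphisms. Moreover, they are usually curved: their
structure includes an operation $b_0$ without arguments. The operation
$b_1$ then need not be a differential, and there is no cohomology category
in which to look for identities.

In the absence of curvature, units are well understood. Weak notions of
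unit were proposed by Lyubashenko \cite{Lyu}, by Kontsevich and Soibelman
\cite{KS}, and by Fukaya \cite{Fuk}. Lyubashenko and Manzyuk \cite{LM}
proved them equivalent over any commutative ring. Muro \cite{Muro} showed
that a homotopy unital structure on an \ainf algebra is unique up to
contractible choice; see also \cite[\S5.4.3]{Lurie} and, for weak units in
differential graded categories, \cite{PSh}. Tanaka \cite{Tan} and Canonaco,
Ornaghi and Stellari \cite{COS} proved that unital and strictly unital
\ainf categories form equivalent $\infty$-categories; a recent account is
\cite{Joyce}. The finer problem of finding an \emph{isomorphism} with a
strictly unital category was treated over a field by Lef\`evre-Hasegawa
\cite[Chapitre~3]{LH} and Seidel \cite[Lemma~2.1]{Sei}. Their statement
needs a nondegeneracy assumption, as explained in the introduction to
\cite{COS}. Over a ring, the customary assumption on strict units is that
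they span free direct summands \cite{Burke,COS,Joyce}.

Less is available in the curved case. In Floer theory homotopy units are
constructed geometrically \cite{FOOO}, \cite[\S10]{AFOOO}. Alternatively,
one only requires the reduction modulo the deformation parameter to be
cohomologically unital \cite[\S3.2]{PS}. First order deformations of
strictly unital categories are normalized in \cite{DL}, and strictly unital
curved categories without a filtration are studied in \cite{AC}.

We work with arbitrary curved \ainf categories over an arbitrary commutative
ring $\kk$ and prove the following.
\begin{enumerate}
\item Lyubashenko's definition has a curved form, which involves only
$b_0,b_1,b_2$. It is equivalent to the definitions of Kontsevich--Soibelman
and of Fukaya (Theorem~\ref{thm-main}). No filtration or flatness is
assumed. The case $b_0=0$ is the theorem of \cite{LM}.
\item The space of weak units of a unital category is contractible, and so
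is the space of isomorphisms between any two homotopy unital structures
(Theorem~\ref{thm-unique}).
\item A $\ZZ$-graded category is isomorphic to a strictly unital one if and
only if it has a unit $\bi$ for which $1\tens\bi$ and $\bi\tens1$ are split
monomorphisms of graded modules (Theorem~\ref{thm-strict}). For
$\ZZ/2$-gradings this holds if the curvature is adically small, and fails
in general (Example~\ref{ex-parity}).
\item If the modules of morphisms are projective, a category is unital if
and only if Lyubashenko's original condition holds modulo the curvature
(Theorem~\ref{thm-curv}). No completeness is needed here. There is also an
adic version (Theorem~\ref{thm-adic}), which provides homotopy units over
the Novikov ring from units in energy zero (Corollary~\ref{cor-novikov}).
\end{enumerate}
As far as we know, the criterion in (3) is new even for $b_0=0$.

The proofs in \cite{LM} pass to a differential graded model by the Yoneda
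Lemma. We avoid this step by contracting the obstruction complexes with an
explicit product. Double coderivations, the cycle $\nu$ and its relation to
weak units are taken from \cite{LM}. The product is derived from an
operation dual to one half of Van den Bergh's double Schouten bracket
\cite[\S3]{VdB}. Section~\ref{sec-strict} follows the strategy of successive
changes of variables in \cite{LH,Sei}, with a different filtration.
Lemma~\ref{lem-t} uses the idea of the Kontsevich--Positselski vanishing
argument \cite[Remark~7.3]{Pos}, \cite{AC}.

\section{Preliminaries}

Our conventions are those of \cite{Lyu,LM}. Maps act on the right and are
composed from left to right, and the Koszul sign rule is in force. Modules
are graded by $\ZZ$ or by $\ZZ/2$; the choice matters only in
Section~\ref{sec-strict}.

Let $\ca$ be a graded quiver over $\kk$ with set of objects $S$. Tensor
products of quivers are taken over $S$, and the unit object is the discrete
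quiver $\kk S$. We write
\[ V=s\ca=\ca[1],\qquad T=TV=\bigoplus_{n\ge0}V^{\tens n}. \]
The cocategory $T$ has the cut comultiplication $\Delta$, with iterates
$\Delta^{(n)}:T\to T^{\tens n}$, and the counit $\eps=\Delta^{(0)}$. The
projection $T\to V$ is denoted by $\pr_1$. We call tensors of composable
morphisms \emph{words}.

A \emph{curved \ainf category} is a graded quiver $\ca$ with a coderivation
$b:T\to T$ of degree $1$ such that $b^2=0$. Thus
$b=\sum1^{\tens p}\tens b_n\tens1^{\tens q}$, with components
$b_n:V^{\tens n}\to V$ for $n\ge0$. The \emph{curvature} $b_0$ is a family of
elements $b_0^X\in V^1(X,X)$. An \emph{\ainf functor} is a morphism $f$ of
augmented graded cocategories such that $fb=bf$. Its components $f_n$ are
indexed by $n\ge1$. It is an isomorphism if and only if it is bijective on
objects and $f_1$ is invertible. For an ideal $I\subset\kk$, we denote by
$\ca/I$ the induced curved \ainf category over $\kk/I$.

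\section{Definitions}

From now on $\ca$ is a curved \ainf category.

\begin{definition}[cf.\ \cite{Fuk,FOOO}]
A \emph{strict unit} of $\ca$ is a map $\bi:\kk S\to V$ of degree $-1$ such
that $(1\tens\bi)b_2=1$, $(\bi\tens1)b_2=-1$, and
$(1^{\tens p}\tens\bi\tens1^{\tens q})b_{p+1+q}=0$ for $p+q\ne1$. If one
exists, $\ca$ is \emph{strictly unital}.
\end{definition}

\begin{definition}[cf.\ Lyubashenko {\cite[Definition~7.3]{Lyu}}]
\label{def-unital}
A \emph{unit} of $\ca$ is a map $\bi:\kk S\to V$ of degree $-1$ for which
there are maps $h_{p,q}:V^{\tens p+q}\to V$ of degree $-1$, for
$1\le p+q\le2$, such that
\begin{align}
&\bi b_1+b_0(h_{1,0}+h_{0,1})=0,\label{eq-u0}\\
&(1\tens\bi)b_2+h_{1,0}b_1+b_1h_{1,0}\notag\\
&\qquad+(b_0\tens1+1\tens b_0)h_{2,0}+(1\tens b_0)h_{1,1}=1,\label{eq-u1}\\
&(\bi\tens1)b_2+h_{0,1}b_1+b_1h_{0,1}\notag\\
&\qquad+(b_0\tens1+1\tens b_0)h_{0,2}+(b_0\tens1)h_{1,1}=-1.\label{eq-u2}
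\end{align}
If a unit exists, $\ca$ is \emph{unital}.
\end{definition}

For $b_0=0$ the equations say that $\bi$ is a cycle and that
$(1\tens\bi)b_2$ and $-(\bi\tens1)b_2$ are homotopic to the identity. This is
Lyubashenko's condition.

Let $\ca^\su$ be obtained from $\ca$ by adjoining a strict unit $\bu$, so that
$s\ca^\su=V\oplus\kk\bu$. Here $\kk\bu$ has one generator of degree $-1$ at
each object. Similarly, let $\kk\bj$ have one generator of degree $-2$ at
each object, and put $W=V\oplus\kk\bj$. The next two definitions carry over
to the curved case without change.

\begin{definition}[Kontsevich--Soibelman {\cite[Definition~4.2.3]{KS}}]
A \emph{weak unit} of $\ca$ is an \ainf functor $U:\ca^\su\to\ca$ whose
restriction to $\ca$ is the identity functor.
\end{definition}

\begin{definition}[Fukaya {\cite[Definition~5.11]{Fuk}}]
A \emph{homotopy unital structure} on $\ca$ is a curved \ainf structure $b^+$
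on the quiver $\ca^+$ with $s\ca^+=W\oplus\kk\bu$, such that:
\begin{enumerate}
\item $\bi=\bu-\bj b_1^+$ takes values in $V$;
\item $\bu$ is a strict unit;
\item $b^+_n$ restricts to $b_n$ on $V^{\tens n}$ for all $n\ge0$;
\item $b^+_n$ maps $W^{\tens n}$ to $V$ for all $n\ge2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-easy}
If $\ca$ has a weak unit or a homotopy unital structure, then $\ca$ is unital.
\end{proposition}

\begin{proof}
Given a weak unit $U$, put $\bi=\bu U_1$ and
$h_{p,q}=(1^{\tens p}\tens\bu\tens1^{\tens q})U_{p+1+q}$. Precomposing the
equation $Ub\pr_1=bU\pr_1$ with $\bu$, $1\tens\bu$ and $\bu\tens1$ gives
\eqref{eq-u0}--\eqref{eq-u2}. Given $b^+$, take $\bi$ from condition (1) and
put $h_{p,q}=-(1^{\tens p}\tens\bj\tens1^{\tens q})b^+_{p+1+q}$. Then
precompose $(b^+)^2\pr_1=0$ with $\bj$, $1\tens\bj$ and $\bj\tens1$.
\end{proof}

Both implications can be reversed.

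\begin{theorem}\label{thm-main}
For a curved \ainf category $\ca$ over a commutative ring, the following
conditions are equivalent:
\begin{itemize}
\item[(a)] $\ca$ is unital;
\item[(b)] $\ca$ has a weak unit;
\item[(c)] $\ca$ has a homotopy unital structure.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{sec-weak}.

\section{Multiple coderivations}

\begin{definition}[cf.\ {\cite[\S4]{LM}} for $k=1$]
For $k\ge1$, let $\cD^k$ be the graded module of maps
$r:T^{\tens k+1}\to T$, identical on objects, such that
\begin{equation}\label{eq-coder}
r\Delta=(\Delta\tens1^{\tens k})(1\tens r)+(1^{\tens k}\tens\Delta)(r\tens1).
\end{equation}
It is a complex with the differential $rB_1=rb-(-)^rbr$, where $b$ acts on
$T^{\tens k+1}$ as $\sum1^{\tens a}\tens b\tens1^{\tens k-a}$.
\end{definition}

As for ordinary coderivations, $r\eps=0$, and $r$ is determined by the
components
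\[ r_{n_0,\dots,n_k}:V^{\tens n_0}\tens\dots\tens V^{\tens n_k}\to V \]
of $r\pr_1$, which can be chosen arbitrarily. The \emph{order} $\ord r$ is the
least value of $n_0+\dots+n_k$ for which a component is nonzero. The
differential lowers the order by at most one. A series whose terms have
orders tending to infinity can be summed componentwise, and $B_1$ commutes
with such sums.

The map $\nu=1\tens\eps-\eps\tens1$ belongs to $\cD^1$ and has degree $0$. Its
nonzero components are $\nu_{1,0}=1$ and $\nu_{0,1}=-1$. It is a cycle because
$b\eps=0$. Let $h\in\cD^1$ have degree $-1$ and put $\bi=h_{0,0}$. Equations
\eqref{eq-u0}--\eqref{eq-u2} are the components $(0,0)$, $(1,0)$ and $(0,1)$
of the equation $hB_1=\nu$. So they hold if and only if
\begin{equation}\label{eq-first}
\ord(\nu-hB_1)\ge2.
\end{equation}
If $\bi$ is the only component of $h$, then $hB_1=\nu$ if and only if $\bi$
is a strict unit.

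For homogeneous $h\in\cD^1$ and $r\in\cD^k$ define
\begin{align*}
\{h,r\}&=(h\tens1^{\tens k})r-(-)^{hr}(1\tens r)h:T^{\tens k+2}\to T,\\
h\star r&=(1\tens\Delta\tens1^{\tens k-1})\{h,r\}:T^{\tens k+1}\to T.
\end{align*}

\begin{lemma}\label{lem-star}
We have $h\star r\in\cD^k$, and
\begin{gather}
(h\star r)B_1=h\star(rB_1)+(-)^r(hB_1)\star r,\label{eq-leibniz}\\
\nu\star r=r,\qquad\ord(h\star r)\ge\ord h+\ord r-1.\label{eq-nustar}
\end{gather}
\end{lemma}

\begin{proof}
For a map $x:T^{\tens k+2}\to T$, denote by $E(x)$ the difference of the two
sides of \eqref{eq-coder}, written for $x$ and $k+1$. Applying
\eqref{eq-coder} to $r$ and to $h$ we find
\begin{align*}
E\bigl((h\tens1^{\tens k})r\bigr)
&=(1\tens\Delta\tens1^{\tens k})(h\tens r),\\
E\bigl((1\tens r)h\bigr)
&=(-)^{hr}(1\tens\Delta\tens1^{\tens k})(h\tens r).
\end{align*}
Hence $\{h,r\}\in\cD^{k+1}$. The map $1\tens\Delta\tens1^{\tens k-1}$
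commutes with the coactions of $T$ on the first and last factors; for $k=1$
this is coassociativity. Therefore $h\star r\in\cD^k$.

The operator $x\mapsto xB_1=xb-(-)^xbx$ is defined on all maps between tensor
powers of $T$. It satisfies
\begin{gather*}
(xy)B_1=x(yB_1)+(-)^y(xB_1)y,\qquad\Delta B_1=0,\\
(x\tens1)B_1=xB_1\tens1,\qquad(1\tens x)B_1=1\tens xB_1.
\end{gather*}
This gives \eqref{eq-leibniz}.

Since $r\eps=0$, we have $(1\tens r)\nu=-(\eps\tens1^{\tens k+1})r$. Thus
$\{\nu,r\}=(1\tens\eps\tens1^{\tens k})r$, and $\nu\star r=r$ by the counit
axiom. Finally, $r$ sends words of total length $n$ to words of length at
most $n-\ord r+1$, and likewise for $h$. The inequality follows.
\end{proof}

\begin{proposition}\label{prop-acyclic}
Let $\bi$ be a unit of $\ca$. Then all the complexes $\cD^k$, $k\ge1$, are
acyclic, and there is $h\in\cD^1$ of degree $-1$ with $h_{0,0}=\bi$ and
$hB_1=\nu$.
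\end{proposition}

\begin{proof}
Choose $h$ with $h_{0,0}=\bi$ satisfying \eqref{eq-first}, and consider the
cycle $\lambda=\nu-hB_1$. For a cycle $r\in\cD^k$ define cycles $r_0=r$ and
$r_{n+1}=\lambda\star r_n$. By Lemma~\ref{lem-star},
\[ (h\star r_n)B_1=(-)^r(r_n-r_{n+1}),\qquad\ord r_n\ge\ord r+n. \]
Consequently
\begin{equation}\label{eq-series}
r=(-)^r\Bigl(\sum_{n\ge0}h\star r_n\Bigr)B_1.
\end{equation}
For $r=\lambda$ the series has order at least $1$. Adding it to $h$ therefore
preserves $h_{0,0}$, and yields a solution of $hB_1=\nu$.
\end{proof}

\section{Weak units and homotopy units}\label{sec-weak}

Let $z$ be one of the letters $\bu$, $\bj$, and let $Z=V\oplus\kk z$. Extend
$b$ to a coderivation of $TZ$ whose components vanish on words containing
$z$. Inserting $z$ between adjacent factors identifies $T^{\tens k+1}$, up to
a shift, with the span of the words in $TZ$ containing exactly $k$ letters
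$z$. So the maps $\varphi$ from this span to $V$ form a shifted copy of
$\cD^k$, with the differential
\begin{equation}\label{eq-words}
\varphi B_1=\sum_{p,q}(1^{\tens p}\tens\varphi\tens1^{\tens q})b_{p+1+q}
-(-)^\varphi b\varphi.
\end{equation}

Take $z=\bj$. Let $\pi:TW\to\kk S$ be the coefficient of the one-letter word
$\bj$. Let $\fg$ be the graded Lie algebra of coderivations $\varphi$ of $TW$
with $\varphi\pi=0$; equivalently, $\varphi\pr_1$ takes values in $V$. Then
$\fg=\prod_{k\ge0}\fg^k$, where the components of an element of $\fg^k$ are
supported on words with $k$ letters $\bj$. We have
$[\fg^k,\fg^l]\subset\fg^{k+l}$ and $b\in\fg^0$. For $k\ge1$ the complex
$(\fg^k,[-,b])$ is a shift of $\cD^k$, and $\nu$ corresponds to the
coderivation
\[ \nu=\Delta(1\tens\pi-\pi\tens1)\in\fg^1 \]
of degree $2$. This formula shows that $\nu$ commutes with $\fg$, and also
with every cocategory automorphism $G$ of $TW$ which is identical on objects
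and satisfies $G\pi=\pi$.

\begin{lemma}\label{lem-mc}
Homotopy unital structures on $\ca$ correspond bijectively to elements
$m=\sum m^k\in\fg$ of degree $1$ such that $m^0=b$ and
\begin{equation}\label{eq-mc}
m^2+\nu=0.
\end{equation}
Here and below, $m^2$ denotes the square of $m$. Under this correspondence
$\bi=-\bj m\pr_1$.
\end{lemma}

\begin{proof}
By condition (2), $b^+$ is determined by its components on $TW$. The other
conditions say that these are the components of some $m\in\fg$ with $m^0=b$,
together with the map $\bj\mapsto\bu$. On words containing $\bu$, the terms
of $(b^+)^2\pr_1$ cancel in pairs by strict unitality. On $TW$, the terms in
which no $\bj$ is turned into $\bu$ add up to $m^2\pr_1$. The other terms
vanish except on words of length two. There they give $x\tens\bj\mapsto x$
and $\bj\tens x\mapsto-x$ for $x\in V$, and $\bj\tens\bj\mapsto0$. This is
$\nu\pr_1$.
\end{proof}

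\begin{proposition}\label{prop-hu}
For each unit $\bi$ of $\ca$ there is a homotopy unital structure with
$\bj b_1^+=\bu-\bi$.
\end{proposition}

\begin{proof}
Take $h$ from Proposition~\ref{prop-acyclic} and start with $m=b-h$. Then
$m^2+\nu\in\prod_{l\ge2}\fg^l$. Suppose that $m^2+\nu\in\prod_{l\ge k}\fg^l$
for some $k\ge2$, and let $\theta$ be its part in $\fg^k$. Since $m$ commutes
with $m^2+\nu$, we have $[\theta,b]=0$. By Proposition~\ref{prop-acyclic}
there is $\gamma\in\fg^k$ with $[\gamma,b]=-\theta$. Replacing $m$ with
$m+\gamma$ increases $k$. In the limit we obtain a solution of
\eqref{eq-mc}.
\end{proof}

We treat the existence of weak units together with the two uniqueness
statements. Consider one of the following situations.
\begin{itemize}
\item[(W)] $z=\bu$; $d$ is the differential of $Ts\ca^\su=TZ$; $m'=b$.
\item[(H)] $z=\bj$; $d=m$, where $m$ and $m'$ are two homotopy unital
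structures in the form of Lemma~\ref{lem-mc}.
\end{itemize}
For a simplicial set $L$, let $N(L)$ be the differential graded coalgebra of
normalized chains, with the Alexander--Whitney comultiplication and with
$n$-simplices in degree $-n$. The cocategory $C(L)=TZ\tens N(L)$ carries the
coderivation $D=d\tens1+1\tens\partial$. Call a map $\tau:C(L)\to V$
\emph{admissible} if it has degree $0$, is identical on objects, and
restricts to $\pr_1\tens\eps$ on $TV\tens N(L)$. Put $\tau^+=\tau$ in case
(W) and $\tau^+=\tau+\pi\bj\tens\eps$ in case (H), and define
\[ \Theta(\tau)=D\tau-\sum_{n\ge0}\Delta^{(n)}(\tau^+)^{\tens n}m'_n. \]
The sum is finite on each word, because $\tau^+$ vanishes on empty words.
The admissible maps $\tau:C(\Delta[n])\to V$ with $\Theta(\tau)=0$ are the
$n$-simplices of a simplicial set.

In case (W) its vertices are the weak units and its edges are the homotopies
between them relative to $\ca$. We call it the \emph{space of weak units}. In
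case (H) its vertices are the cocategory automorphisms $G$ of $TW$ which are
identical on $TV$ and satisfy $G\pi=\pi$ and $mG=Gm'$. Extended in the
strictly unital way, such a $G$ is an \ainf isomorphism between the two
structures on $\ca^+$ which is the identity on $\ca^\su$. We call this
simplicial set the \emph{space of isomorphisms} from $m$ to $m'$.

\begin{theorem}\label{thm-unique}
Let $\ca$ be unital. Then the space of weak units of $\ca$ is a contractible
Kan complex. The same is true of the space of isomorphisms between any two
homotopy unital structures on $\ca$.
\end{theorem}

\begin{proof}
Every admissible $\tau$ satisfies, with $\Theta=\Theta(\tau)$, the identity
\begin{equation}\label{eq-bianchi}
D\Theta+\sum_{p,q}\Delta^{(p+1+q)}
\bigl((\tau^+)^{\tens p}\tens\Theta\tens(\tau^+)^{\tens q}\bigr)m'_{p+1+q}=0.
\end{equation}
Indeed, $D$ is a coderivation and $D\tau^+=D\tau$, so the left hand side
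equals
\[ D^2\tau-\sum_n\Delta^{(n)}(\tau^+)^{\tens n}(m'm')_n. \]
In case (W) both terms are zero. In case (H), by \eqref{eq-mc}, both
$D^2\tau$ and the sum are equal to $-\Delta(\tau\tens\pi'-\pi'\tens\tau)$,
where $\pi'=\pi\tens\eps$.

It suffices to extend a solution $\tau$ from $\partial\Delta[n]$ to
$\Delta[n]$, for each $n\ge0$. Choose any admissible extension. Then $\Theta$
is supported on the nondegenerate $n$-simplex and vanishes on words without
$z$. Suppose that it vanishes on words with fewer than $k$ letters $z$, where
$k\ge1$. Let $\theta$ be its restriction to the $n$-simplex and to words with
$k$ letters $z$. We regard $\theta$ as an element of $\cD^k$.

The coderivation $d$ does not increase the number of letters $z$, and the part
of $d$ that preserves this number is $b$. Also $\tau^+=\pr_1\tens\eps$ on
words without $z$. Thus, by \eqref{eq-words}, identity \eqref{eq-bianchi} on
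words with $k$ letters $z$ reads $\theta B_1=0$. By
Proposition~\ref{prop-acyclic}, $\theta=\gamma B_1$ for some $\gamma$.

Add $\gamma$ to $\tau$ on the $n$-simplex. This does not affect words with
fewer than $k$ letters $z$, and for the same reasons as above it changes
$\theta$ by $-\gamma B_1$. So $\Theta$ now vanishes on words with at most $k$
letters $z$. Induction on $k$ produces the extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Proposition~\ref{prop-easy} gives (b)$\Rightarrow$(a) and
(c)$\Rightarrow$(a). Proposition~\ref{prop-hu} gives (a)$\Rightarrow$(c). The
case $n=0$ of the preceding proof gives (a)$\Rightarrow$(b).
\end{proof}

\section{Strict units}\label{sec-strict}

\begin{definition}
A unit $\bi$ is \emph{tensor split} if, for all objects $X,Y$, the maps
\begin{align*}
\bi\tens1&:V(X,Y)\to V(X,X)\tens V(X,Y),\\
1\tens\bi&:V(Y,X)\to V(Y,X)\tens V(X,X)
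\end{align*}
are split monomorphisms of graded $\kk$-modules.
\end{definition}

Equivalently, each of the modules $M=V(X,Y)$ and $M=V(Y,X)$ admits a linear
map $l$ from $V^{-1}(X,X)$ to the degree $0$ endomorphisms of $M$ such that
$l(\bi_X)=1$. This is automatic if the maps $\bi_X:\kk\to V^{-1}(X,X)$ split.
It is a weaker condition, as the $\ZZ$-algebras $\ZZ/2$ and $\mathbb Q$ show.

\begin{theorem}\label{thm-strict}
Assume one of the following:
\begin{itemize}
\item[(i)] $\ca$ is $\ZZ$-graded;
\item[(ii)] for some ideal $I\subset\kk$ we have $b_0^X\in IV(X,X)$ for all
$X$, and $V=\varprojlim V/I^pV$ in each degree, for each pair of objects.
\end{itemize}
Then $\ca$ is isomorphic to a strictly unital curved \ainf category if and
only if it has a tensor split unit.

More precisely, for each tensor split unit $\bi$ there are a curved \ainf
structure $b'$ on the quiver $\ca$, with strict unit $\bi$, and an isomorphism
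$f:(\ca,b)\to(\ca,b')$ which is identical on objects. It satisfies $f_1=1$ in
case \textup{(i)} and $f_1\equiv1\pmod I$ in case \textup{(ii)}.
\end{theorem}

We begin with a lemma. Fix a tensor split unit $\bi$, and let $\xi\in\fg^1$
have the single component $\bj\mapsto\bi$. Then $\xi^2=0$, so that
$\delta=[\xi,-]:\fg^k\to\fg^{k+1}$ is a differential. On components it is
precomposition with $\xi$. In this section $\delta$ and its contraction are
written on the left of their arguments.

\begin{lemma}\label{lem-K}
There are maps $K:\fg^k\to\fg^{k-1}$, $k\ge1$, with $\delta K+K\delta=1$ on
$\fg^k$ for all $k\ge1$, and with the following properties. The map $K$
replaces one argument $\bj$ with an argument in $V^{-1}$, and does not change
the degrees of the other arguments or of the value. For each ideal
$J\subset\kk$, it preserves the property that a component takes values in
$JV$.
\end{lemma}

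\begin{proof}
The complex $(\fg,\delta)$ is the product, over sequences of objects
$X_0,\dots,X_n$, of the complexes
\[ E=\Hom\bigl(W(X_0,X_1)\tens\dots\tens W(X_{n-1},X_n),V(X_0,X_n)\bigr). \]
Call a position $p$ a \emph{loop} if $X_{p-1}=X_p$. Only the factors at loops
contain $\bj$ and have a nonzero differential.

Fix a loop $p$ and put $X=X_p$. Write $E=\Hom(W(X,X),H)$, where $H$ is the
complex of maps from the product of the remaining factors to $V(X_0,X_n)$. If
all positions are loops, let $M$ be the target $V(X,X)$. Otherwise let $M$ be
the factor at a position nearest to $p$ which is not a loop; it has the form
$V(X,Y)$ or $V(Y,X)$. In both cases $M$ has zero differential. So the
endomorphisms $l(a)$ of $M$, for $a\in V^{-1}(X,X)$, induce chain
endomorphisms of $H$.

Up to a shift, $E$ is the cone of the evaluation map
$\bi^*:\Hom(V(X,X),H)\to H$. This map has a chain section $\sigma$, which sends
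$y\in H$ to the map $a\mapsto l(a)y$ supported on $V^{-1}(X,X)$. The section
defines a homotopy $K_p$ on the cone. The chain map
$P_p=1-\delta K_p-K_p\delta$ vanishes on the components with $\bj$ in position
$p$, and equals $1-\sigma\bi^*$ on the others. In particular, $P_p$ preserves
the set of positions occupied by $\bj$.

The product of the $P_p$ over all loops $p_1<\dots<p_s$ therefore vanishes on
every component with at least one argument $\bj$. It is homotopic to the
identity by means of $K=\sum_aP_{p_1}\cdots P_{p_{a-1}}K_{p_a}$. The remaining
properties are clear from the formula for $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strict}]
Suppose that $f:\ca\to\ca'$ is an isomorphism and that $\ca'$ has a strict
unit $\bi'$. Let $h'$ be the double coderivation of $\ca'$ with the single
component $\bi'$, so that $h'B_1=\nu$. Then $h=(f\tens f)h'f^{-1}$ satisfies
$hB_1=\nu$, and hence $\bi=h_{0,0}=\bi'f_1^{-1}$ is a unit of $\ca$. The maps
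$\pm(f_1\tens f_1)b'_2f_1^{-1}$ provide the splittings.

Conversely, let $\bi$ be tensor split. Choose $m$ as in
Proposition~\ref{prop-hu} and Lemma~\ref{lem-mc}, so that $m+\xi$ has zero
component on the word $\bj$. We shall conjugate $m$ to an element $b'-\xi$
with $b'\in\fg^0$. For such an element, \eqref{eq-mc} says that $b'b'=0$ and
$[\xi,b']=\nu$. Thus $b'$ is a curved \ainf structure with strict unit $\bi$.

\emph{Weights.} Assign weight $1$ to $\bj$. In case (i), assign weight $4$ to
elements of $V^{-1}$ and weight $2$ to all other homogeneous elements of $V$.
In case (ii), assign weight at most $4-2p$ to elements of $I^pV$. Adding the
weights of letters gives an increasing filtration of $TW$. Let $F^w$ be the
set of endomorphisms of $TW$ which lower this filtration by at least $w$. Then
$F^wF^{w'}\subset F^{w+w'}$. A coderivation lies in $F^w$ if and only if its
components lower the filtration by at least $w$. As $w\to\infty$, each
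component of an element of $F^w$ eventually vanishes in case (i), and tends
to zero $I$-adically in case (ii). We have
\begin{equation}\label{eq-weights}
\xi\in F^{-3},\qquad m+\xi\in F^{-2},\qquad
K(F^w\cap\fg^k)\subset F^{w+3}.
\end{equation}
The first inclusion is clear, and the third follows from Lemma~\ref{lem-K}.
For the second, all values have weight at most $4$, so only the empty word
and the word $\bj$ need to be examined. The component on $\bj$ is zero. The
component on the empty word is $b_0$. It has weight at most $2$, in case (i)
because its degree is $1\ne-1$, and in case (ii) by assumption.

\emph{Induction step.} Let a solution of \eqref{eq-mc} with $m+\xi\in F^{-2}$
be written as $m=b'-\xi+\rho$, where $b'\in\fg^0$ and
$\rho\in\prod_{k\ge1}\fg^k$. Assume that $\rho\in F^w$ for some $w\ge-2$; this
holds initially with $w=-2$. By \eqref{eq-mc}, $\delta\rho$ is the part of
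$[b',\rho]+\rho^2$ that lies in $\prod_{k\ge2}\fg^k$. Hence
$\delta\rho\in F^{w-2}$. The element $g=K\rho$ has degree $0$ and lies in
$F^{w+3}\subset F^1$, and
\[ \delta g=\rho-K\delta\rho\equiv\rho\pmod{F^{w+1}}. \]
Each nonzero component of $g$ has an argument in $V$. So there is an
endomorphism $G$ of the augmented cocategory $TW$ with
$G\pr_1=\pr_1+g\pr_1$, and $G\pi=\pi$.

The first component of $G$ fixes $\bj$. On $V$ it is the identity in case (i),
and is congruent to the identity modulo $I$ in case (ii). Therefore $G$ is
invertible and $G^{-1}\in F^0$. Moreover $G-1-g\in F^{2w+6}$. The element
$m'=G^{-1}mG$ belongs to $\fg$ and satisfies \eqref{eq-mc}. Since
$2w+3\ge w+1$, we obtain from \eqref{eq-weights} that
\[ m'\equiv m+[m,g]\equiv m-\delta g\equiv b'-\xi\pmod{F^{w+1}}. \]
Thus $m'$ satisfies the induction hypothesis with $w+1$ in place of $w$.

\emph{The limit.} The successive elements $m'$ converge componentwise to an
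element of the form $b'-\xi$, and the products of the successive automorphisms
converge to an automorphism $G$ with $mG=G(b'-\xi)$. Restricting this equation
to $TV$ gives $bf=fb'$, where $f=G|_{TV}$. The component $f_1$ is as claimed.
\end{proof}

The splitting condition is a real restriction, even for uncurved algebras
which are free over $\kk$ and have nonzero cohomology.

\begin{example}
Let $\kk=\ZZ$. Consider the differential graded algebra $\ZZ v\oplus\ZZ y$ with
$\deg v=0$, $\deg y=-1$ and
\[ dy=5v,\qquad v^2=2v,\qquad vy=yv=2y,\qquad y^2=0. \]
Multiplication by $nv$ equals $2n$, so the units are the elements $nv$ with
$n\equiv3\pmod5$. Tensor splitting would force $n=\pm1$. Hence this unital
algebra is not \ainf isomorphic to a strictly unital one.
\end{example}

Theorem~\ref{thm-strict} becomes false if both (i) and (ii) are dropped.

\begin{example}\label{ex-parity}
Let $\kk=\ZZ$, let the grading be by $\ZZ/2$, and let $V=\ZZ e$ with $e$ odd.
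Put $b_0=3e$ and $e^{\tens2}b_2=e^{\tens4}b_4=e$, and let all other components
vanish. Then $b$ kills words of odd length, and for even $n$
\[ e^{\tens n}b=3e^{\tens n+1}+e^{\tens n-1}+e^{\tens n-3}, \]
where terms with negative exponents are omitted. So $b^2=0$. The element $e$
is a tensor split unit, with all $h_{p,q}=0$.

Suppose that $f$ is an isomorphism onto an algebra with a strict unit $e'$.
Then $e'$ is a generator. Write $e^{\tens n}f_n=c_ne'$, so that $c_1=\pm1$ and
$c_n=0$ for even $n$. The functor equation on $e^{\tens2}$ and $e^{\tens4}$
gives
\[ c_1^2=3c_3+c_1,\qquad2c_1c_3=3c_5+c_3+c_1. \]
The first equation forces $c_1=1$ and $c_3=0$. The second becomes $3c_5=-1$,
which is impossible.
\end{example}

\section{Reduction modulo an ideal}

Unitality passes from $\ca$ to $\ca/I$. We prove two converses.

\begin{theorem}\label{thm-adic}
Let $I\subset\kk$ be an ideal. Suppose that, in each degree and for each pair
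of objects, $V=\varprojlim V/I^pV$ and each $V/I^pV$ is projective over
$\kk/I^p$. Then every unit of $\ca/I$ lifts to a unit of $\ca$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-acyclic} extends the given unit to a solution of
$hB_1=\nu$ for $\ca/I$. By projectivity, the components of this solution lift
successively modulo each $I^p$, and hence to $V$. For the resulting
$h\in\cD^1$, the components of the cycle $\lambda=\nu-hB_1$ take values in
$IV$. Put $r_0=\lambda$ and $r_{n+1}=\lambda\star r_n$. The components of $r_n$
and of $h\star r_n$ take values in $I^{n+1}V$. So the series in
\eqref{eq-series} converges $I$-adically. Adding it to $h$ gives a solution of
$hB_1=\nu$ with the same reduction.
\end{proof}

\begin{corollary}\label{cor-novikov}
Let $\overline\ca$ be an uncurved cohomologically unital \ainf category over a
field $R$. Let $\Lambda_0$ be the Novikov ring of series
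$\sum a_nq^{\lambda_n}$ with $a_n\in R$, $\lambda_n\ge0$ and
$\lambda_n\to\infty$. Let $\ca$ be a curved \ainf structure on the $q$-adic
completion of $\overline\ca\tens_R\Lambda_0$ which is congruent to that of
$\overline\ca$ modulo $q^c$, for some $c>0$. Then $\ca$ has a weak unit and a
homotopy unital structure. If $H(\overline\ca(X,X))\ne0$ for all $X$, then
$\ca$ is isomorphic to a strictly unital category.
\end{corollary}

\begin{proof}
Over a field, a chain map inducing the identity on cohomology is homotopic to
the identity. So $\overline\ca$ has a unit $\overline\bi$, which lifts to a
unit $\bi$ of $\ca$ by Theorem~\ref{thm-adic} with $I=(q^c)$.
Theorem~\ref{thm-main} gives the first claim. Under the last assumption
$\overline\bi_X\ne0$, so some linear functional takes a value in $1+I$ on
$\bi_X$. This value is invertible. Hence $\bi$ is tensor split, and
Theorem~\ref{thm-strict}(ii) applies.
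\end{proof}

For the ideals generated by the curvature, completeness is unnecessary. Assume
for the rest of this section that all modules $V(X,Y)$ are projective. Let
$I_X$ be the ideal of values at $b_0^X$ of linear functionals on $V^1(X,X)$. It
is generated by the finitely many coordinates of $b_0^X$ in a free module
having $V^1(X,X)$ as a summand, and $b_0^X\in I_XV(X,X)$. Since
$b_1^2=-(b_0\tens1+1\tens b_0)b_2$, the quotients
\[ \overline V(X,Y)=V(X,Y)/(I_X+I_Y)V(X,Y) \]
are complexes.

\begin{theorem}\label{thm-curv}
Let all $V(X,Y)$ be projective. Then $\ca$ is unital if and only if for each
object $X$ there is $\bi_X\in V^{-1}(X,X)$ with the following properties: its
image in $\overline V(X,X)$ is a cycle, and for all $Y$ the maps
$(1\tens\bi_X)b_2$ on $\overline V(Y,X)$ and $-(\bi_X\tens1)b_2$ on
$\overline V(X,Y)$ are homotopic to the identity.
\end{theorem}

Over a field, for instance, a curved \ainf category is unital if and only if
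its full subcategory of objects with zero curvature is cohomologically unital.

The proof deals with one object at a time. The complex $\cD^1$ is a product
$\prod_X\cD_X$, where $\cD_X$ consists of the double coderivations supported on
the summands $T(Y,X)\tens T(X,Y')$. Write $r_X$ for the part of $r$ in $\cD_X$.
The definition of $\star$ shows that $(h\star r)_X=h_X\star r$. So $\cD_X$ is
closed under $\star$ and has the left unit $\nu_X$.

We say that $\ca$ is \emph{unital at $X$} if $\nu_X$ is a boundary. By the
proof of Proposition~\ref{prop-acyclic}, this holds as soon as $\nu_X$ is
cohomologous in $\cD_X$ to a cycle of order at least $2$. The category $\ca$ is
unital if and only if it is unital at every object.

\begin{lemma}\label{lem-t}
Let $t\in I_X$. If $\ca/(t)$ is unital at $X$, then so is $\ca$.
\end{lemma}

\begin{proof}
Write $\sim$ for the relation of being cohomologous in $\cD_X$. We first show
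that for each cycle $r\in\cD_X$ there is a cycle $r'$ with $tr\sim r'$ and
$\ord r'>\ord r$.

For a functional $\psi$ on $T(X,X)$, extended by zero to a map $T\to\kk S$, put
\[ \psi\cdot r=\bigl(1\tens\Delta(\psi\tens1)\bigr)r. \]
It belongs to $\cD_X$, because $\Delta(\psi\tens1)$ is a map of right
$T$-comodules. Choose a functional $x$ on $V^1(X,X)$ with $b_0^Xx=t$, and take
$\psi=\pr_1x$. Then $b\psi=t\eps+\psi'$ on $T(X,X)$, where $\psi'$ vanishes on
the empty word. Therefore
\[ (\psi\cdot r)B_1=(-)^r(b\psi)\cdot r=(-)^r(tr+\psi'\cdot r), \]
and we can take $r'=-\psi'\cdot r$.

By the hypothesis and projectivity, there are $h,\lambda\in\cD_X$ such that
$hB_1=\nu_X-t\lambda$. The element $\lambda$ need not be a cycle, but
$t(\lambda B_1)=0$. Hence $\mu=t(\lambda\star\lambda)$ is a cycle, by
\eqref{eq-leibniz}. The product $\star$ descends to cohomology and
$\nu_X=\nu_X\star\nu_X$. Consequently
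\[ \nu_X\sim(t\lambda)\star(t\lambda)=t\mu,\qquad
\nu_X\sim(t\mu)\star(t\mu)=t^2(\mu\star\mu). \]
Applying the first part of the proof twice, starting from the cycle
$\mu\star\mu$, we see that $\nu_X$ is cohomologous to a cycle of order at
least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curv}]
Necessity follows by reducing \eqref{eq-u0}--\eqref{eq-u2} modulo $I_X+I_Y$.
For sufficiency, fix $X$. By Lemma~\ref{lem-t} and induction on the number of
generators of $I_X$, it is enough to prove that $\ca/I_X$ is unital at $X$. So
we may assume that $I_X=0$, and then $b_0^X=0$ and $\bi_Xb_1=0$.

By projectivity, lift the given homotopies to maps $h_{1,0}$ on $V(Y,X)$ and
$h_{0,1}$ on $V(X,Y)$. Let $t_a=b_0^Yx_a$ be finitely many generators of $I_Y$,
where the $x_a$ are functionals on $V^1(Y,Y)$. Using projectivity again, we can
write
\begin{align*}
1-(1\tens\bi_X)b_2-h_{1,0}b_1-b_1h_{1,0}&=\sum\nolimits_at_a\varphi_a
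&&\text{on }V(Y,X),\\
-1-(\bi_X\tens1)b_2-h_{0,1}b_1-b_1h_{0,1}&=\sum\nolimits_at_a\varphi'_a
&&\text{on }V(X,Y),
\end{align*}
with linear maps $\varphi_a,\varphi'_a$ of degree $0$. Put
$h_{2,0}=\sum x_a\tens\varphi_a$ on $V(Y,Y)\tens V(Y,X)$ and
$h_{0,2}=\sum\varphi'_a\tens x_a$ on $V(X,Y)\tens V(Y,Y)$. Let
$h_{0,0}=\bi_X$, and let all other components vanish. This defines
$h\in\cD_X$. Equations \eqref{eq-u0}--\eqref{eq-u2} hold at $X$, that is,
$\ord(\nu_X-hB_1)\ge2$. Hence $\ca$ is unital at $X$.
\end{proof}

\section{Summary}

For every curved \ainf category, the three equations of
Definition~\ref{def-unital} are equivalent to the existence of a weak unit and
to the existence of a homotopy unital structure, and both structures are
essentially unique. For $\ZZ$-graded categories, a unit can be made strict by
an isomorphism exactly when it is tensor split. Projectivity has been used
only in the two reduction theorems.

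\end{document}
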